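\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cc}{\mathcal}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Galois and atomic topoi by back and forth]
{The representation of Galois and atomic topoi by back and forth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\sc introduction} \vspace{1ex}

Grothendieck \cite{SGA1} recognized the finite actions of a profinite
group by a short list of axioms, and with Verdier \cite{SGA4} he
indicated how to remove the finiteness. Leroy \cite{L} carried this out
with progroupoids (see also \cite{Z}), and Moerdijk \cite{M1} with
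prodiscrete localic groups. The theorem that concerns us is the form
reached by Dubuc \cite[3.3.5--3.3.9, 4.2.3]{D2}: \emph{a topos with a
point is Galois exactly when it is connected atomic and the point is
proessential, and exactly when it classifies a connected localic groupoid
with discrete objects and prodiscrete hom-spaces; the groupoid can be
taken to be the localic groupoid of all the points.}

The proof in \cite{D2} writes the topos as an inverse limit of topoi with
representable points, and shows that classifying topoi commute with the
corresponding limit of groups. It also uses a localic Yoneda lemma,
push-outs of topoi to handle locally constant objects, and a result of
\cite{M2} to pass from one point to all of them. The part on proessential
points rests on the transitivity of the localic group of automorphisms of
a point on the fibre of each atom.

Transitivity is the hard part of a more general theorem, \emph{a pointed
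connected atomic topos classifies the localic group of automorphisms of
its point}. Joyal and Tierney \cite[VIII.3]{JT} deduce this from descent
along open surjections. Dubuc \cite{D1} gave an elementary proof, which
establishes transitivity and a lifting lemma through a description, by
transfinite induction, of the covers in a site for the group. The
Tannakian treatment \cite{DS} takes the theorem as known.

Here transitivity is proved in a dozen lines, for two points at once
(\ref{backforth}). It says that certain generators of a locale are not
zero. \emph{For this there is no need to compute the locale: one model of
its relations is enough}, and the regular open sets of a back-and-forth
system are such a model. The atomic theorem then follows by looking at
graphs and kernel pairs, for any collection of points (\ref{atomic}). The
Galois theorem (\ref{main}) is obtained from it with a lemma on cotensors
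and a comparison of two presentations. There is no descent, no
transfinite induction, and no limit or push-out of topoi. No result of
\cite{D1} or \cite{D2} is assumed; we use only textbook properties of
topoi and locales.

Several ideas are borrowed. That a back-and-forth system yields an
isomorphism in a Boolean-valued model is classical in model theory
\cite{Ka}, \cite{Ba}, and Caramello \cite{C} applies back and forth to the
countable models of an atomic theory. Bijections with values in a locale
come from Wraith \cite{W} (see also \cite{DS}), and the facts on actions
in \ref{actions} are known, compare \cite[\S 7]{D1}. Proving an equivalence
through invariant subobjects and stabilizers is familiar in the
topological setting \cite{BM}, \cite[\S 7]{BS}. Finding the Galois closure
inside a cotensor is Dubuc's idea, and \ref{lcatomic} goes back to
\cite{L} and \cite{BD}. What we have not found in the literature is the
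proof of localic transitivity by a Boolean model, and the resulting direct
route to the whole pointed theory. The theorem of Bunge \cite{B} and
Kennison \cite{K} on Galois topoi without points, which \cite{D2} also
revisits, is a separate result and is not treated here.

\tableofcontents

\section{Conventions and elementary facts}

Topoi are Grothendieck topoi over the category $\cc{S}$ of sets, and the
logic is classical. We identify a point of $\cc{E}$ with its inverse
image, a functor $p\colon \cc{E} \to \cc{S}$ preserving colimits and finite
limits, and we write $fx$ for $p(f)(x)$. A \emph{space} is a localic
space; its opens form a \emph{locale}.

\subsection{Atoms}

An \emph{atom} is an object $A \neq 0$ with no subobjects but $0$ and $A$.
A topos is \emph{atomic} if its atoms generate, or equivalently if every
object is a sum of atoms. The atoms are then the (non-zero) connected
objects. Up to isomorphism they form a set, each being a quotient of a
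member of a given generating set. Every $x \in pX$ belongs to $pA$ for just
one atom $A \subset X$, \emph{the atom of $x$}.

\begin{lemma} \label{atoms}
Let $p$ be a point of a connected atomic topos, and $A$ an atom.

a) If $X \neq 0$, every arrow $X \to A$ is an epimorphism, and
$pX \neq \emptyset$.

b) An arrow $A \to X$ which sends one element of $pA$ into $pY$, where
$Y \subset X$, factors through $Y$. Two arrows $A \to X$ which agree at one
element of $pA$ are equal.

c) $p$ is faithful and reflects isomorphisms.
\end{lemma}
\begin{proof}
a) The image is a non-zero subobject of $A$. For the second claim take
$A = 1$. b) The inverse image of $Y$, respectively the equalizer, is a
non-zero subobject of $A$. c) By a) and b), $p$ is faithful. So it reflects
monomorphisms and epimorphisms, hence isomorphisms.
\end{proof}

\subsection{Partitions of a space} \label{partitions}

A \emph{partition} of a space $T$ is a family of pairwise disjoint opens,
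possibly zero, with join $1$. It is the same as a map from $T$ to the
discrete space of indices. Two partitions with $u_c \leq v_c$ for all $c$
are equal.

It follows that the limit, as a space, of a cofiltered system of sets
$K_\lambda$ has the following presentation. The generators are the elements
of the sets $K_\lambda$, and the relations are:
\begin{equation} \label{limit}
\text{each $K_\lambda$ is a partition;} \qquad
\text{$c \leq d$ if a transition map sends $c$ to $d$.}
\end{equation}
Each generator is the join of its preimages at any finer level, so the
generators form a basis.

A \emph{bijection over $T$} from a set $S$ to a set $R$ is an isomorphism
between the constant sheaves on $T$ with these fibres. Explicitly, it is a
matrix of opens $[s|r]$, to be read ``where $s$ goes to $r$'', in which
every row and every column is a partition. Composition is the product of
matrices, and the inverse is the transpose.

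The locale of $T \times T'$ is the tensor product, as sup-lattices, of the
locales of $T$ and $T'$ \cite[III]{JT}. The rectangles $u \otimes v$ form a
basis.

\begin{lemma} \label{cancel}
If $u \neq 0$ and $u \otimes v \leq 1 \otimes v'$, then $v \leq v'$. In
particular, a rectangle with non-zero sides is non-zero.
\end{lemma}
\begin{proof}
Send $(u,v)$ to $v$ if $u \neq 0$, and to $0$ if $u = 0$. This preserves
joins in each variable, so it induces a monotone map on the tensor product.
\end{proof}

\subsection{Actions of a localic groupoid} \label{actions}

All our localic groupoids have discrete objects. Such a groupoid $\cc{H}$
has spaces $\cc{H}(i,j)$, compositions
$m\colon \cc{H}(i,j) \times \cc{H}(j,k) \to \cc{H}(i,k)$, identities $e_i$
and inverses. It is \emph{connected} if it has an object and no
$\cc{H}(i,j)$ is the empty space. The objects may form a proper class, as
the points of a topos do.

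An \emph{$\cc{H}$-set} $S$ is a family of sets $S_i$, with a bijection
$[s|t]$ from $S_i$ to $S_j$ over each $\cc{H}(i,j)$, such that
$$ e_i \in [s|s], \qquad [s|t] \otimes [t|u] \;\leq\; m^*[s|u]. $$
Since rows are partitions, these conditions say that identities act as
identities and composites as composites. So inverses act as inverses. A
morphism $f$ is a family of functions with $[s|t] \leq [fs|ft]$. This
defines the category $\cc{BH}$. Constant sheaf functors preserve colimits
and finite limits, so \emph{these are computed fibrewise in $\cc{BH}$}. In a
product we have $[(r,s)|(r',s')] = [r|r'] \wedge [s|s']$.

\begin{lemma} \label{orbits}
The condition $[s|t] \neq 0$ is an equivalence relation on the elements of
an $\cc{H}$-set $S$. The subobjects of $S$ are the unions of its classes,
which we call \emph{orbits}. If $\cc{H}$ is connected, every orbit meets
every $S_j$.
\end{lemma}
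\begin{proof}
Identities give reflexivity, inverses give symmetry, and composition gives
transitivity by \ref{cancel}. A family of subsets is a subobject exactly
when the restricted rows and columns are still partitions, that is, when
only zero entries are deleted from them. Finally, a partition of a
non-empty space has a non-zero member.
\end{proof}

\begin{lemma} \label{stabilizer}
Let $R$, $S$ be $\cc{H}$-sets, and let $r \in R_i$, $s \in S_i$ satisfy
$[r|r] \leq [s|s]$. Then the orbit $Q \subset R \times S$ of $(r,s)$
projects isomorphically onto the orbit of $r$.
\end{lemma}
\begin{proof}
If $(r,s') \in Q_i$, then
$0 \neq [r|r] \wedge [s|s'] \leq [s|s] \wedge [s|s']$, so $s' = s$. The
complement of the diagonal in $Q \times_R Q$ is a subobject by
\ref{orbits}, and we have just seen that its image in $Q$ misses $(r,s)$.
This image is therefore empty, and $Q \to R$ is a monomorphism.
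\end{proof}

Let $\cc{H}$ be connected, and fix $i$. By \ref{stabilizer} the orbit of
$s \in S_i$ is determined up to isomorphism by the open $[s|s]$, so
$\cc{BH}$ has a set of generators. The other axioms of Giraud hold
fibrewise. Thus \emph{$\cc{BH}$ is a connected atomic topos, its atoms are
the orbits, and $S \mapsto S_i$ is a point}.

\section{The groupoid of points and its transitivity}

\subsection{Generators and relations} \label{points}

We recall the construction of \cite[\S 2]{D2}. Let $p$, $q$ be points of a
topos $\cc{E}$, and $\cc{C} \subset \cc{E}$ a small generating full
subcategory.

\begin{definition} \label{G}
The space $\cc{G}(p,q)$ is presented by generators $[x|y]$, for
$X \in \cc{C}$, $x \in pX$, $y \in qX$, and the following relations:

i) For each $X$, the rows and the columns of the matrix $[x|y]$ are
partitions.

ii) $[x|y] \leq [fx|fy]$ for each arrow $f$ of $\cc{C}$.
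\end{definition}

A map $T \to \cc{G}(p,q)$ is thus a natural isomorphism, on $\cc{C}$,
between the two functors which send $X$ to the constant sheaves $pX$ and
$qX$ on $T$. These functors preserve colimits, and every object of $\cc{E}$
is the colimit of the objects of $\cc{C}$ over it. So the isomorphism
extends uniquely to $\cc{E}$. Hence $\cc{G}(p,q)$ does not depend on
$\cc{C}$, and the opens $[x|y]$ are defined, and satisfy i) and ii), on all
of $\cc{E}$.

Natural isomorphisms can be composed and inverted. In this way any
collection of points is the collection of objects of a localic groupoid
$\cc{G}$, and there is a functor
$$ \mu\colon \cc{E} \longrightarrow \cc{BG}, \qquad (\mu X)_p = pX, $$
which preserves colimits and finite limits. In the notation of \cite{D2},
$\cc{G}$ is $lAut(F)$ for a single point with inverse image $F$, it is
$l\cc{P}oints(\cc{E})^{op}$ for the collection of all points, and $\mu$ is
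the inverse image of the canonical geometric morphism.

Since $\mu$ preserves finite products, a finite meet of opens $[x|y]$ is
again of this form. Therefore \emph{the opens $[x|y]$, with $X$ ranging over
$\cc{E}$, are a basis of $\cc{G}(p,q)$}.

\subsection{Back and forth}

The regular open subsets of a topological space form a locale. The
operation $U \mapsto \neg\neg U$, interior of the closure, maps the open
subsets to this locale preserving finite meets and all joins. It sends
dense sets to $1$, and only the empty set to $0$.

\begin{proposition} \label{backforth}
Let $p$, $q$ be points of a connected atomic topos, and $A$ an atom. Then
$[a|b] \neq 0$ in $\cc{G}(p,q)$ for all $a \in pA$, $b \in qA$.
\end{proposition}
\begin{proof}
Take for $\cc{C}$ a set of representatives of the atoms. Let $P$ be the set
of triples $(A,a,b)$ with $A \in \cc{C}$, $a \in pA$, $b \in qA$. Put
$(B,c,d) \leq (A,a,b)$ if some arrow $B \to A$ sends $c$ to $a$ and $d$ to
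$b$. Give $P$ the topology whose opens are the down-sets, and let $U(a,b)$
be the down-set generated by $(A,a,b)$. We check that the regular opens
$\neg\neg U(a,b)$ satisfy the relations of \ref{G}. Relation ii) holds by
the definition of the preorder.

\emph{The entries of a row are disjoint.} If $(B,c,d)$ lies in
$U(a,b) \cap U(a,b')$, the two arrows $B \to A$ which witness this agree at
$c$. They are equal by \ref{atoms} b), so $b = b'$.

\emph{The union of a row is dense.} Given $a \in pA$ and $(B,c,d) \in P$, let
$D \subset B \times A$ be the atom of $(c,a)$. The projection $D \to B$ is an
epimorphism, so $qD$ contains an element $(d,b)$. The triple
$(D,(c,a),(d,b))$ lies below $(B,c,d)$ and belongs to $U(a,b)$.

For columns, exchange $p$ and $q$. So there is a morphism of locales which
sends $[a|b]$ to $\neg\neg U(a,b)$, and this set contains $(A,a,b)$.
\end{proof}

\section{The representation theorems}

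\subsection{Atomic topoi}

\begin{theorem}[\textbf{fundamental theorem, atomic case}] \label{atomic}
Let $\cc{E}$ be a connected atomic topos, and $\cc{G}$ the localic groupoid
on any non-empty collection of its points. Then $\cc{G}$ is connected and
$\mu\colon \cc{E} \to \cc{BG}$ is an equivalence.
\end{theorem}
\begin{proof}
Connectedness is the case $A = 1$ of \ref{backforth}. By \ref{atoms} c),
$\mu$ is faithful and reflects isomorphisms. By \ref{backforth} it sends
each atom to a single orbit, so \ref{orbits} gives:
$$ (*) \qquad \text{every subobject of $\mu X$ is $\mu Y$ for some
$Y \subset X$.} $$

\emph{$\mu$ is full.} The graph of $\varphi\colon \mu X \to \mu Y$ is $\mu Z$
for some $Z \subset X \times Y$. The projection $Z \to X$ is inverted by
$\mu$, so it is invertible, and $\mu$ sends $X \cong Z \to Y$ to $\varphi$.

\emph{$\mu$ is essentially surjective.} As $\mu$ preserves sums, it is
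enough to consider an orbit $S$. Take $s \in S_p$. The open $[s|s]$ contains
a basic open $[x|y]$ which contains $e_p$, and this forces $y = x$. Let $A$
be the atom of $x$, so that $\mu A$ is its orbit. By \ref{stabilizer} there
is a morphism $\mu A \to S$, surjective because $S$ is an orbit. By $(*)$
its kernel pair is $\mu Z$ for some $Z \subset A \times A$. Hence $S$ is
isomorphic to the image under $\mu$ of the coequalizer of
$Z \rightrightarrows A$.
\end{proof}

The converse was noted at the end of \ref{actions}.

\subsection{Splitting and Galois closure}

An object $B$ \emph{splits} $X$ if $X \times B$, as an object over $B$, is a
sum of copies of $B$. An object is \emph{locally constant} if the objects
which split it cover $1$. A \emph{Galois object} is a connected object $A$,
with $A \to 1$ an epimorphism, such that $A \times A$ is the sum of the
graphs of the automorphisms of $A$. A \emph{Galois topos} is a connected
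locally connected topos in which the Galois objects generate.

For a set $J$, the \emph{cotensor} $X^J$ is the product of $J$ copies of
$X$. A point $p$ is \emph{proessential} \cite{D2} if the comparison map
$$ \kappa\colon p(X^J) \longrightarrow (pX)^J $$
is bijective for every connected $X$ and every set $J$.

\begin{lemma} \label{lcatomic}
A locally connected topos generated by locally constant objects is atomic.
\end{lemma}
\begin{proof}
Let $f\colon Y \to X$ be an arrow between locally constant objects, with
image $Z$. Cover $1$ by connected objects which split both. Over each of
them $f$ is induced by a function between the sets of copies. So the
equation $Z \vee \neg Z = X$ holds on a cover, hence it holds, and $Z$ is a
union of components of $X$. Every subobject of $X$ is a union of such
images. Thus the components of the locally constant objects are atoms, and
they generate.
\end{proof}

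In the next two lemmas $p$ is any point of a connected atomic topos.

\begin{lemma} \label{split}
Let $B$ be an atom and $b \in pB$. Then $B$ splits $X$ if and only if the
map $\Hom(B,X) \to pX$, $f \mapsto fb$, is surjective. In that case $B$
splits all subobjects and quotients of $X$. Moreover, $B$ is Galois if and
only if it splits itself, and then $\Aut(B)$ acts freely and transitively
on $pB$.
\end{lemma}
\begin{proof}
$B$ splits $X$ exactly when every atom of $X \times B$ is the graph of an
arrow $B \to X$. By \ref{atoms} a) these atoms are the atoms of the
elements $(x,b)$, $x \in pX$, and the atom of $(x,b)$ is the graph of $f$
exactly when $fb = x$. This proves the criterion. It clearly passes to
quotients, and it passes to subobjects by \ref{atoms} b).

Let $B$ split itself, and let $f\colon B \to B$. The criterion at the
element $fb$ gives $g$ with $gfb = b$, so $gf = id$. Being also an
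epimorphism, $f$ is invertible. The remaining claims follow, freeness by
\ref{atoms} b).
\end{proof}

\begin{lemma} \label{closure}
a) If an atom $B$ splits $X$, then for every set $J$ the map $\kappa$ is
bijective and $B$ splits $X^J$.

b) Let $J = pX$, and let $a \in p(X^J)$ satisfy $\kappa(a) = id_{pX}$. Then
the atom $A$ of $a$ is a Galois object which splits $X$.
\end{lemma}
\begin{proof}
a) Suppose $\kappa(z) = \kappa(z')$. The two arrows from the atom of
$(z,z')$ to $X^J$ have the same components by \ref{atoms} b), so $z = z'$.
Thus $\kappa$ is injective. Now evaluate at some $b \in pB$. The composite
$$ \Hom(B,X)^J = \Hom(B,X^J) \longrightarrow p(X^J)
   \stackrel{\kappa}{\longrightarrow} (pX)^J $$
is surjective by \ref{split}, so both maps are surjective.

b) The projection $A \to X$ of index $x$ sends $a$ to $x$, so $A$ splits
$X$. By a) it splits $X^J$, and therefore it splits the subobject $A$.
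\end{proof}

\subsection{Galois topoi}

We say that a connected localic groupoid $\cc{H}$ has \emph{prodiscrete
hom-spaces} if $\cc{H}(i,j) = \lim_\lambda \cc{K}_\lambda(i,j)$, compatibly
with composition, for a cofiltered system of ordinary groupoids
$\cc{K}_\lambda$ and functors which are the identity on objects. Its vertex
groups are then \emph{prodiscrete}, that is, cofiltered limits of discrete
groups. The composition must be part of the definition: the group of
permutations of $\mathbb{N}$ is a limit of discrete spaces, but it does not
classify a Galois topos. We shall obtain the condition with surjective
transition maps, and in the converse we use only the vertex groups.

\begin{proposition} \label{prodiscrete}
Let a connected atomic topos be generated by a set $\cc{C}$ of Galois
objects. Then, for any collection of points,
$$ \cc{G}(p,q) \;=\; \lim_{A \in \cc{C}} \cc{K}_A(p,q), \qquad
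   \cc{K}_A(p,q) = (pA \times qA)/\Aut(A), $$
is a cofiltered limit of ordinary groupoids with surjective transitions.
\end{proposition}
\begin{proof}
Write $\langle a,b \rangle$ for the class of $(a,b)$. By \ref{split}, each
row and each column of $pA \times qA$ meets every class exactly once. So
$\cc{K}_A$ is a groupoid, in which $\langle a,b \rangle$ followed by
$\langle b,c \rangle$ is $\langle a,c \rangle$.

Preorder $\cc{C}$ by the existence of an arrow. It is cofiltered, since a
finite product of atoms is non-zero. Any two arrows $A \to B$ differ by an
automorphism of $B$, as one sees by evaluating at an element of $pA$. Hence
$\langle fa,fb \rangle$ does not depend on $f\colon A \to B$. Replacing $f$
by $fh$, with $h \in \Aut(A)$, shows that it depends only on
$\langle a,b \rangle$. This defines the transition functors, which are
surjective because $f$ is an epimorphism.

Now read definition \ref{G} on $\cc{C}$. Relation ii) for automorphisms says
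that $[a|b]$ depends only on $\langle a,b \rangle$. Relation i) then says
that $\cc{K}_A(p,q)$ is a partition, and the rest of ii) says that each class
lies below its images. This is the presentation \eqref{limit}. The
projections $\cc{G} \to \cc{K}_A$ are functors, because $e_p \in [a|a]$ and
$[a|b] \otimes [b|c] \leq m^*[a|c]$.
\end{proof}

\begin{proposition} \label{converse}
If $\cc{H}$ is connected and its vertex groups are prodiscrete, every atom
$S$ of $\cc{BH}$ is split by some atom.
\end{proposition}
\begin{proof}
For an ordinary bijection $\sigma\colon S_j \to S_k$, let
$U_\sigma = \bigwedge_t [t|\sigma t]$ be the largest open of $\cc{H}(j,k)$
over which the action is $\sigma$. These opens are pairwise disjoint. We
claim that they cover.

Take $s \in S_j$. By \ref{partitions}, $[s|s]$ contains the kernel $N$ of a
morphism from $\cc{H}(j,j)$ to a discrete group. Given $t \in S_j$, let $g$
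and $n$ be the two projections of the space $[s|t] \times N$. Then
$g^{-1}ng$ lies in $N$, so it fixes $s$, so $n$ fixes $t$. In other words
$[s|t] \otimes N \leq 1 \otimes [t|t]$, and \ref{cancel} gives
$N \leq [t|t]$. Thus $N$ acts trivially on $S_j$.

The inverse image of $N$ under $(g,h) \mapsto h^{-1}g$ is an open of
$\cc{H}(j,k) \times \cc{H}(j,k)$ which contains the diagonal. So
$\cc{H}(j,k)$ is covered by non-zero opens $V$ such that $g$ and $h$ act
alike over $V \times V$. For $u \neq u'$ we then have
$(V \wedge [t|u]) \otimes (V \wedge [t|u']) = 0$. By \ref{cancel}, $V$ meets
just one entry $[t|\sigma t]$ of each row, and so lies in it. The function
$\sigma$ is bijective since the columns are partitions. Thus
$V \leq U_\sigma$, and the claim is proved.

Fix $i$, let $W_j$ be the set of bijections $S_i \to S_j$, and put
$[w|w'] = U_{w'w^{-1}}$. This is an $\cc{H}$-set. Indeed, rows and columns
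are partitions by the claim, $e_j \in N \leq U_{id}$, and
$U_\sigma \otimes U_\tau$ lies in $m^*U_{\tau\sigma}$ because it is disjoint
from every other $m^*U_\rho$. For each $s \in S_i$, evaluation at $s$ is a
morphism $W \to S$ which sends $id$ to $s$. By \ref{split} the orbit of $id$
splits $S$.
\end{proof}

\begin{theorem}[\textbf{fundamental theorem, Galois case}] \label{main}
For a connected locally connected topos $\cc{E}$ the following conditions
are equivalent:

1. $\cc{E}$ has a point and is generated by locally constant objects.

2. $\cc{E}$ has a point and is a Galois topos.

3. $\cc{E}$ is atomic and has a proessential point.

4. The localic groupoid $\cc{G}$ of all the points is connected and has
prodiscrete hom-spaces, and $\mu\colon \cc{E} \to \cc{BG}$ is an equivalence.

5. $\cc{E} \simeq \cc{BH}$ for some connected localic groupoid $\cc{H}$ with
discrete objects and prodiscrete hom-spaces (or merely prodiscrete vertex
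groups).

When they hold, every point is proessential, and 4 is true for every
non-empty collection of points. In particular, for each point $p$ the
localic group $\cc{G}(p,p)$ is prodiscrete and $\cc{E}$ is its classifying
topos.
\end{theorem}
\begin{proof}
$1 \Rightarrow 3$. $\cc{E}$ is atomic by \ref{lcatomic}. An atom $X$ is a
quotient of a locally constant object $L$. Some non-zero object splits $L$,
hence so does any of its atoms, and this atom splits $X$ by \ref{split}. By
\ref{closure} a), every point is proessential.

$3 \Rightarrow 2$. By \ref{closure} b), each atom is split by a Galois
object, and so is a quotient of it.

$2 \Rightarrow 1$. A Galois object covers $1$ and splits itself.

$2 \Rightarrow 4$. $\cc{E}$ is atomic, since $2 \Rightarrow 1 \Rightarrow 3$.
Apply \ref{atomic} and \ref{prodiscrete}, which hold for any non-empty
collection of points.

$4 \Rightarrow 5$. Take $\cc{H} = \cc{G}$.

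$5 \Rightarrow 3$. $\cc{BH}$ is atomic and has a point by \ref{actions}. The
point is proessential by \ref{converse} and \ref{closure} a).
\end{proof}

\section{The discrete and the non connected cases}

\subsection{Essential points}

\begin{corollary} \label{discrete}
A topos is connected atomic with an essential point if and only if it
classifies an ordinary connected groupoid. In that case one Galois object
splits every object, and the localic groupoid of points is discrete.
\end{corollary}
\begin{proof}
An essential point has a left adjoint, so $p = \Hom(A,-)$, and $A$ is an
atom because $p$ preserves sums. By \ref{split} with $b = id_A$, it splits
every object. So $A$ is Galois and generates, and \ref{prodiscrete} with
$\cc{C} = \{A\}$ gives $\cc{G} = \cc{K}_A$. Now apply \ref{atomic}.
Conversely, for an ordinary groupoid the evaluation points are
representable.
\end{proof}

\subsection{Sums of connected topoi}

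For a groupoid which is not connected, we require prodiscreteness on each
component. Sums of Galois topoi are called \emph{multigalois}.

\begin{theorem} \label{sums}
Let $\cc{E}$ be locally connected. The five conditions of \ref{main} remain
equivalent if ``connected'' is deleted, ``Galois'' is replaced by
``multigalois'', and ``a (proessential) point'' by ``enough (proessential)
points''. Likewise, $\cc{E}$ is atomic with enough points if and only if
$\mu$ is an equivalence for the groupoid of all points, if and only if
$\cc{E}$ classifies some localic groupoid with discrete objects. The same
holds with essential points and ordinary groupoids.
\end{theorem}
\begin{proof}
Write $1 = \sum_c 1_c$ with each $1_c$ connected. As a category, $\cc{E}$ is
the product of the connected topoi $\cc{E}_c = \cc{E}/1_c$, and each point
belongs to just one of them. It is enough to see that each condition holds
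for $\cc{E}$ exactly when its connected version holds for every $\cc{E}_c$.

Atomicity, local constancy, generation and cotensors are all determined
componentwise. If there are enough points of a given kind, there is one in
each component, and in the atomic case the converse holds by \ref{atoms} c).
If $p$ belongs to $\cc{E}_c$ and $q$ does not, the matrix of $1_c$ has an
empty row, so $\cc{G}(p,q)$ is empty. Thus $\mu$ is the product of the
corresponding functors for the $\cc{E}_c$. Finally, the orbits of the
terminal $\cc{H}$-set divide any $\cc{H}$ into connected groupoids, whose
classifying topoi are the components of $\cc{BH}$.
\end{proof}

This gives the three pointed representation theorems of
\cite[4.2.2, 4.2.3, 4.2.5]{D2}.

\begin{thebibliography}{SGA4}

\bibitem[BD]{BD} M. Barr, R. Diaconescu, \emph{On locally simply connected
toposes and their fundamental groups}, Cahiers Topologie G\'eom.
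Diff\'erentielle 22 (1981).

\bibitem[Ba]{Ba} J. Barwise, \emph{Back and forth through infinitary logic},
in Studies in Model Theory, Math. Assoc. of America (1973).

\bibitem[BS]{BS} B. Bhatt, P. Scholze, \emph{The pro-\'etale topology for
schemes}, Ast\'erisque 369 (2015).

\bibitem[B]{B} M. Bunge, \emph{Classifying toposes and fundamental localic
groupoids}, in Category Theory 1991, CMS Conf. Proc. 13 (1992).

\bibitem[BM]{BM} C. Butz, I. Moerdijk, \emph{Representing topoi by
topological groupoids}, J. Pure Appl. Algebra 130 (1998).

\bibitem[C]{C} O. Caramello, \emph{Atomic toposes and countable
categoricity}, arXiv:0811.3547.

\bibitem[D1]{D1} E. J. Dubuc, \emph{Localic Galois theory}, Adv. Math. 175
(2003), arXiv:math/0012173.

\bibitem[D2]{D2} E. J. Dubuc, \emph{On the representation theory of Galois
and atomic topoi}, J. Pure Appl. Algebra 186 (2004), arXiv:math/0208222.

\bibitem[DS]{DS} E. J. Dubuc, M. Szyld, \emph{A Tannakian context for Galois
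theory}, arXiv:1110.6411.

\bibitem[JT]{JT} A. Joyal, M. Tierney, \emph{An extension of the Galois
theory of Grothendieck}, Mem. Amer. Math. Soc. 309 (1984).

\bibitem[Ka]{Ka} C. Karp, \emph{Finite-quantifier equivalence}, in The Theory
of Models, North-Holland (1965).

\bibitem[K]{K} J. Kennison, \emph{The fundamental localic groupoid of a
topos}, J. Pure Appl. Algebra 77 (1992).

\bibitem[L]{L} O. Leroy, \emph{Groupo\"{\i}de fondamental et th\'eor\`eme de
van Kampen en th\'eorie des topos}, Cahiers Math. Montpellier 17 (1979).

\bibitem[M1]{M1} I. Moerdijk, \emph{Prodiscrete groups and Galois toposes},
Indag. Math. 51 (1989).

\bibitem[M2]{M2} I. Moerdijk, \emph{The classifying topos of a continuous
groupoid I}, Trans. Amer. Math. Soc. 310 (1988).

\bibitem[SGA1]{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math. 224 (1971).

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier,
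\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes
in Math. 269 (1972).

\bibitem[W]{W} G. Wraith, \emph{Localic groups}, Cahiers Topologie G\'eom.
Diff\'erentielle 22 (1981).

\bibitem[Z]{Z} V. Zoonekynd, \emph{The fundamental group of an algebraic
stack}, arXiv:math/0111071.

\end{thebibliography}

\end{document}
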